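# On all-order renormalization of the Heisenberg sigma model with a cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional sigma model on the Heisenberg group, regularized by a quasi-local averaging that acts both on the fields and on their Lie bracket. This cutoff preserves the group symmetry and the functional relations of the background field method. We prove that the model is multiplicatively renormalizable in every order, that no power-law counterterms are needed, and that its four renormalization constants reduce to one. This constant is calculated in two loops. We also show that the multiplicative decomposition of the chiral field gives the same quantum action as the linear decomposition in exponential coordinates. The proof of renormalizability extends to all two-step nilpotent groups.

**Key words and phrases:** sigma model, Heisenberg group, nilpotent group, cutoff, averaging, background field, quantum action, multiplicative renormalization, skeleton diagram, duality.

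## 1 Introduction

Let $\mathrm U$ be a map from the Euclidean plane to the Heisenberg group $\mathrm H_3$ of upper unitriangular $3\times3$ matrices. Denote by $t^1,t^2,t^3$ the matrix units in positions $(1,2)$, $(1,3)$, $(2,3)$, so that $[t^1,t^3]=t^2$. For a coupling constant $g$ and $s\in[0,1]$ we use the coordinates
$$\mathrm U=1+gu_at^a+(1-s)g^2u_1u_3t^2 .$$
For $s=1$ they are proportional to the matrix entries, and for $s=1/2$ we have $\mathrm U=\exp(gu_at^a)$. The classical action is built from the squared components of $\mathrm U^{-1}\partial_\mu\mathrm U/g$:
$$S_{\rm cl}[u]=\frac12\int \mathrm d^2x\,\Big((\partial_\mu u_1)^2+(\partial_\mu u_3)^2+\big(\partial_\mu u_2-gs\,u_1\partial_\mu u_3+g(1-s)u_3\partial_\mu u_1\big)^2\Big).\tag{1}$$

Kharuk [1] studied this model at $s=1$ with a cutoff in the coordinate representation. That work introduces four constants by the substitution $u_a\to\sqrt{Z_a}\,u_a$, $g\to gZ_4/\sqrt{Z_1Z_2Z_3}$, finds them in one loop, and calculates a two-loop power-law singularity. It leaves three questions open. Is there a cutoff consistent with the background field method? How are the linear and multiplicative decompositions of $\mathrm U$ related? Is the model renormalizable as a whole?

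Let us recall what is known. In dimensional regularization a sigma model is renormalized by changing the metric and the coordinates [2, 3], and the two-loop flow for $\mathrm H_3$ is studied in [4, 5]. When a regulator breaks the symmetry, its restoration is a cohomological problem [6]. With the averaging cutoff [7], the principal chiral model has been analyzed through three loops and requires auxiliary countervertices [8, 9]. For smooth momentum cutoffs in $\phi^4$ theory there is the flow-equation proof [10]. For the averaging cutoff, multiplicative renormalizability has so far been checked order by order, up to three or four loops in scalar models, see the recent paper [11].

We answer the three questions of [1]. In Section 2 we construct a consistent cutoff and relate the two decompositions exactly. In Section 3 we prove renormalizability in all orders, with purely logarithmic constants satisfying
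$$Z_1=Z_3=Z_2^{-1}=Z_4^{-1}.\tag{2}$$

Several ingredients are borrowed. Averaging the fields in the interaction in order to preserve the functional relations is due to Ivanov and Kharuk, see [11, 12]. Quasi-local vertices are also considered in [12]. Adjusting a higher vertex so that a smeared theory keeps a deformed symmetry is the idea of nonlocal regularization [13]. Section 3.2 uses Buscher's first-order form [14] and the known duality between the Heisenberg target and flat space with constant torsion, see [15]. The dual theory is the pseudodual chiral model [16, 17], whose renormalization was first studied by Nappi. The scale decomposition in Section 3.3 is a standard tool [18].

## 2 On a cutoff and background fields

### 2.1 Regularized action

Fix a real radial kernel $\omega\in C_0^\infty(\mathbb R^2)$ with unit integral, and put
$$\bar u(x)=(\mathrm Ou)(x)=\int \mathrm d^2y\,\omega(y)\,u(x+y/\Lambda).$$
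The symmetric operator $\mathrm O$ multiplies Fourier transforms by $\hat\omega(p/\Lambda)$. We write $r=\hat\omega^2(p/\Lambda)$. Define
$$J_\mu=\mathrm O\big(s\,\bar u_1\partial_\mu\bar u_3-(1-s)\,\bar u_3\partial_\mu\bar u_1\big),$$
$$S_s[u]=\frac12\int \mathrm d^2x\,\Big(\sum_{a=1,3}\big(Z(\partial_\mu u_a)^2+m^2u_a^2\big)+Z^{-1}(\partial_\mu u_2-gJ_\mu)^2\Big).\tag{3}$$
The series $Z=1+\mathcal O(\hbar)$ is placed according to (2), with $Z=Z_1$. The mass $m$ is an infrared regulator. All vertices are local up to distances of order $1/\Lambda$.

The outer operator $\mathrm O$ in $J_\mu$ has an algebraic meaning. The bracket
$$[u,v]_\Lambda=\mathrm O(\bar u_1\bar v_3-\bar u_3\bar v_1)\,t^2$$
obeys the Jacobi identity, because all double brackets vanish. Hence
$$u\circ v=u+v+\tfrac g2[u,v]_\Lambda\tag{4}$$
is a group law on fields. As $\Lambda\to\infty$ it becomes the product $\exp(gu_at^a)\exp(gv_at^a)$. At $s=1/2$ and $m=0$, the action (3) depends only on $\partial_\mu u-\frac g2[u,\partial_\mu u]_\Lambda$, so it is exactly invariant under $u\to c\circ u$ for constant $c$.

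### 2.2 Functional relations

Substitute $u=b+\sqrt\hbar\,\phi$, where the background $b$ is a Schwartz function. The quantum action $W_s[b]$ is the sum of $S_s[b]$ and all strongly connected (one-particle irreducible) diagrams, normalized by $W_s[0]=0$. We treat it as a formal series in $\hbar$ and in powers of $b$.

For $m>0$ and finite $\Lambda$, every coefficient is an absolutely convergent integral. Indeed, each line carries the rapidly decreasing factor $r$, and the massless field $u_2$ enters the vertices only through its derivative.

Write $S_s[u]=\frac12(u,Ku)+S_{\rm int}[\bar u]$. The line joining two averaged fluctuations is
$$R=\mathrm O\big(K+\mathrm O\,S''_{\rm int}[\bar b]\,\mathrm O\big)^{-1}\mathrm O .$$
Let $Q^a[b]$ be the density of the quantum equation of motion, that is, the sum of strongly connected diagrams with one external leg.

**Proposition 1.** *The following relations hold exactly:*
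$$\frac{\delta R}{\delta b_a(x)}=-R\,\frac{\delta S''_{\rm int}[\bar b]}{\delta b_a(x)}\,R,\qquad \frac{\delta W_s[b]}{\delta b_a(x)}=Q^a[b](x).\tag{5}$$
*For $Z=1$ and $m>0$, the perturbative series for $K^{1/2}RK^{1/2}$ converges in operator norm, uniformly in $\Lambda$, if $\beta=\sup(|b|+|\partial b|)$ is small enough.*

*Proof.* The first relation is the formula for the derivative of an inverse operator. Since (3) depends only on $b+\sqrt\hbar\phi$, the $b$-derivative of any vertex is the next vertex. Thus differentiating a line, a vertex or the determinant attaches one leg in all possible ways. This gives the second relation, see [19].

The operator $\mathrm O$ is bounded in $L^2$ and $L^\infty$ uniformly in $\Lambda$. Each term of the form $(\bar\phi,S''_{\rm int}\bar\phi)$ is bilinear in $\phi_1,\phi_3,\partial\phi_a$. The form is therefore bounded by $C(\beta+\beta^2)(\phi,K\phi)$ with $C$ independent of $\Lambda$, and the Neumann series converges. ∎

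The first equality in (5) is the "chain" relation sought in [1].

### 2.3 Two decompositions

The regularized version of the multiplicative decomposition $\mathrm U=\exp(gb_at^a)\exp(g\sqrt\hbar\,\varphi_at^a)$ is $u=b\circ\sqrt\hbar\varphi$ at $s=1/2$. Let $W^\times$ and $Q^\times$ be the quantum action and the density built from the vertices for $\varphi$. Put $X_b=1+\frac g2[b,\cdot\,]_\Lambda$.

**Proposition 2.** *In all orders,*
$$W^\times[b]=W_{1/2}[b],\qquad Q^\times=X_b^{\mathrm T}\,\frac{\delta W^\times}{\delta b}.\tag{6}$$
*The passage from $s=1/2$ to $s=1$ is given by*
$$\partial_sW_s=-g\int \mathrm d^2x\,\Big(\mathrm O\frac{\delta W_s}{\delta b_2}\Big)(x)\,\Big(\bar b_1(x)\bar b_3(x)+\hbar\,\big(\mathrm O(W_s'')^{-1}\mathrm O\big)^{13}(x,x)\Big).\tag{7}$$

*Proof.* By (4), $b\circ\sqrt\hbar\varphi=b+\sqrt\hbar X_b\varphi$. Each leg of a vertex therefore acquires $X_b$, and each end of a Green's function acquires $X_b^{-1}=2-X_b$. These factors cancel everywhere except on an external leg. The determinant is unchanged, because $X_b-1$ is traceless and has square zero. This proves (6).

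Next, put $Y=\mathrm O(\bar u_1\bar u_3)$. Then $\partial_sJ_\mu=\partial_\mu Y$, so $\partial_sS_s=-g\int Y\,\delta S_s/\delta u_2$. The functional $W_s$ is the Legendre transform of the connected generating functional [19]. Hence $\partial_sW_s=\langle\partial_sS_s\rangle$, where the mean is taken with the source $\delta W_s/\delta b$. Since $Y$ does not contain $u_2$, the Schwinger–Dyson equation replaces $\delta S_s/\delta u_2$ by this source. The second factor in (7) is $\langle\bar u_1\bar u_3\rangle$. ∎

So, for $\mathrm H_3$, the mismatch between vertices noticed in [1] does not prevent the construction of a generating functional. Its only effect is the invertible factor $X_b$ in (6).

## 3 Renormalization in all orders

### 3.1 Main statement

Let $\lambda=g^2\hbar/(4\pi)$ and $L=\ln(\Lambda/\sigma)$, where $\sigma>0$ is fixed. We use units with $\sigma=1$. External momenta are called non-exceptional if no proper nonempty subset of them has zero sum.

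**Theorem.** *There is a series $Z=1+\sum_{n\ge1}\lambda^n\zeta_n(L)$, independent of $m$ and $s$, in which $\zeta_n$ is a polynomial of degree at most $n$ with $\zeta_n(0)=0$, such that the following statements hold.*

1. *For $m>0$, every coefficient of $W_s[b]$ has a finite limit as $\Lambda\to\infty$.*
2. *Let $b_2$ be eliminated by the equation $\delta W_s/\delta b_2=0$. The vertex functions of the resulting functional of $b_1,b_3$ do not depend on $s$. At non-exceptional momenta, their coefficients have finite joint limits as $\Lambda\to\infty$ and $m\to0$.*
3. *For every kernel $\omega$,*
$$Z=1-\lambda L-\lambda^2\big(L^2-\tfrac32L\big)+\mathcal O(\lambda^3).\tag{8}$$

In particular, no mass counterterm and no nonlinear redefinition of the fields is required. The proof occupies Sections 3.2–3.5.

### 3.2 First-order form

Introduce a vector field $A_\mu$ and the action
$$\hat S=\int \mathrm d^2x\,\Big(\frac12\sum_{a=1,3}\big(Z(\partial_\mu u_a)^2+m^2u_a^2\big)+\frac Z2A_\mu^2-iA_\mu\partial_\mu u_2+igA_\mu J_\mu\Big).\tag{9}$$
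Gaussian integration over $A$ returns (3). The two connected generating functionals therefore coincide when the source of $A$ is zero. For the quantum action $\hat W[b,A]$ of (9), the Legendre transform turns this equality into
$$W_s[b]=\hat W[b,A]\big|_{\delta\hat W/\delta A=0}.\tag{10}$$

The action (9) has a single vertex, with one leg of each of the types $u_1,A,u_3$. Loop diagrams do not involve $u_2$. This field only makes the propagator of $A$ transverse, equal to $\hbar\Pi^\perp/Z$, where $\Pi^\perp$ and $\Pi^\parallel$ are the transverse and longitudinal projectors. We call the $u_1$- and $u_3$-lines scalar.

The number of external legs of each type has the parity of the number of vertices. So there are no loop diagrams with one leg, or with exactly two legs of different types. The two-point kernels of $\hat W$ have the form $p^2F_a+m^2$ for $b_a$, $a=1,3$, and $F_2\Pi^\perp+F_\parallel\Pi^\parallel$ for $A$. The term $-iA_\mu\partial_\mu b_2$ receives no correction.

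Including the averaging at both ends, a full scalar line equals $\hbar d_a/p^2$ and a full vector line equals $\hbar d_2\Pi^\perp$, where
$$d_a=\frac{r\kappa_a}{1+\kappa_a(F_a-1)},\qquad \kappa_1=\kappa_3=\frac{p^2}{p^2+m^2},\qquad\kappa_2=1 .\tag{11}$$
From now on, radial functions are regarded as functions of $\tau=\ln|p|$.

We use Dyson's skeleton expansion [20]. The loop part of a vertex function with $E\ge2$ legs is the sum of skeletons, that is, strongly connected diagrams without self-energy insertions, evaluated with full lines. Two properties follow from this definition:

- a skeleton has no bridges, so at most one external leg meets each vertex;
- at least three lines or external legs leave every proper nonempty set of vertices.

Assign the factor $1/|k|$ to each end of a scalar line with momentum $k$. Assign the unit vector orthogonal to $k$ to each end of a vector line. Extract $\hat\omega(p/\Lambda)$ from every external leg, and also $|p|$ from every scalar external leg. Up to a constant, the integrand of a skeleton becomes
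$$I=\prod_lh_l(\ln|k_l|)\prod_v\nu_v ,\tag{12}$$
where each weight $h_l$ is a coefficient of one of the series $d_a$.

At a vertex with an external $A$-leg of unit polarization $\xi$, and with incoming momenta $k,k'$ on the $u_1$- and $u_3$-lines, the factor is
$$\nu_v=\frac{\xi\cdot(sk'-(1-s)k)}{|k||k'|}.\tag{13}$$
At every other vertex, with incoming momenta $k+k'+k''=0$, it is
$$\nu_v=\pm\frac{k\wedge k'}{|k||k'||k''|},\qquad k\wedge k'=\epsilon_{\mu\nu}k_\mu k'_\nu .\tag{14}$$
For transverse $\xi$, expression (13) reduces to (14) and does not depend on $s$.

Let $M_v$ be the largest modulus of an internal momentum at $v$. Since $k\wedge k'=k'\wedge k''=k''\wedge k$, the factor (14) satisfies
$$|\nu_v|\le1/M_v .\tag{15}$$
Let $p_v$ be the external momentum at $v$, or zero if there is none. Both (13) and (14) satisfy
$$|\nu_v|\le\frac{2(1+|p_v|)}{1+M_v}\prod_{\text{scalar }l\ni v}\Big(1+\frac1{|k_l|}\Big).\tag{16}$$
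For (14) this follows from (15), because every vertex meets an internal scalar line. For (13) it follows from $|\nu_v|\le1/|k|+1/|k'|$ and $1+M_v\le(1+|k|)(1+|p_v|)$, together with the same inequality for $k'$.

### 3.3 Estimates for skeletons

For integers $\mathbf n=(n_l)$, let $D_{\mathbf n}$ be the set of loop momenta on which $2^{n_l}\le|k_l|<2^{n_l+1}$ for all lines. Put
$$n_+=\max(0,\max_l n_l),\qquad n_-=\max(0,-\min_l n_l).$$
Also put $n_0=\max(0,\min_l n_l)$ if $E=2$, and $n_0=0$ if $E\ge3$.

**Lemma 1.** *For every skeleton,*
$$\int_{D_{\mathbf n}}\prod_v(1+M_v)^{-1}\le C\,2^{\,n_0-n_+-n_-},$$
*where $C$ depends neither on $\mathbf n$ nor on the external momenta. For fixed non-exceptional momenta the same bound holds for $\prod_vM_v^{-1}$, with $C$ depending on these momenta.*

*Proof.* Let the skeleton $G$ have $N$ loops and $V$ vertices. Let $G_j$ consist of the lines with $n_l\ge j$ and their endpoints, and let it have $N_j$ loops and $V_j$ vertices.

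Build a spanning tree by taking the lines in order of decreasing $n_l$ and skipping those that close a loop. Exactly $N_j$ of the skipped lines have $n_l\ge j$. Using their momenta as integration variables, we get
$$|D_{\mathbf n}|\le C\prod_{j\ge1}2^{2N_j}\prod_{j\le0}2^{-2(N-N_j)}.$$
On $D_{\mathbf n}$ we also have
$$\prod_v(1+M_v)^{-1}\le\prod_{j\ge1}2^{-V_j},\qquad \prod_vM_v^{-1}\le\prod_{j\ge1}2^{-V_j}\prod_{j\le0}2^{V-V_j}.$$

For a connected component $\gamma$ of $G_j$, let $e_\gamma$ count the half-lines at its vertices that do not belong to $\gamma$, external legs included. All vertices are cubic, so
$$2N_j-V_j=\sum_\gamma(2-e_\gamma),\qquad 2N-V=2-E .$$
If $\gamma$ misses a vertex of $G$, then $e_\gamma\ge3$. If it contains all vertices but misses a line, then $e_\gamma\ge E+2$. Thus each $j$ with $1\le j\le n_+$ contributes a factor of at most $1/2$. The only exception is $E=2$ and $G_j=G$, when the factor is $1$. There are $n_0$ such values of $j$.

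For $j\le0$ we have $G_j\ne G$ for exactly $n_-$ values. For these values $N_j<N$, since $G$ has no bridges. This proves the first bound.

For the second bound, the factor at level $j\le0$ is $2$ raised to the power $\sum_\gamma(2-e_\gamma)-(2-E)$. The total external momentum entering a component of $G_j$, or a vertex outside $G_j$, is $\mathcal O(2^j)$. Hence, for non-exceptional momenta and all $j$ below some fixed $j_0$, the external legs meet a single component. If $G_j\ne G$, this component has $e_\gamma\ge E+1$, and the others have $e_\gamma\ge3$. The factor is again at most $1/2$. The levels between $j_0$ and $0$ only change $C$. ∎

If $\varepsilon_l>0$ and $\varepsilon=\sum_l\varepsilon_l<1$, then
$$\prod_le^{\varepsilon_l|\ln|k_l||}\le C\,2^{\varepsilon(n_++n_-)}\ \text{ on }D_{\mathbf n},\qquad\sum_{\mathbf n}2^{-(1-\varepsilon)(n_++n_-)}<\infty .\tag{17}$$
So slowly growing weights are allowed, and only skeletons with two legs need a subtraction.

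Consider such a skeleton with a unit external momentum $p$. Write both external vertices in the form (13) with a fixed unit vector $\xi$, taking $\xi\perp p$ for scalar legs. Route $p$ along a fixed path, so that $k_l=q_l+\eta_lp$ with $\eta_l\in\{0,\pm1\}$. Denote the integrand by $I(q,p)$, and put $\varrho=\ln\min_l|q_l|$. Let $\chi$ be the indicator function of $[1,2]$, and let $\theta(x)=\int_0^\infty\chi(x-t)\,\mathrm dt$. Thus $\theta=0$ for $x\le1$ and $\theta=1$ for $x\ge2$. Define two multilinear functionals of the weights:
$$\mathcal T_\xi[h]=\int \mathrm dq\,\big(I(q,p)-\theta(\varrho)I(q,0)\big),\qquad \mathcal B[h]=\int \mathrm dq\,\chi(\varrho)\,I(q,0).$$
By rotational invariance, $\mathcal B$ does not depend on $\xi$. It does not depend on $s$ either. Let
$$\|h\|_\varepsilon=\sup_\tau e^{-\varepsilon|\tau|}\big(|h|+|h'|\big),$$
and let $\|h\|^*_\varepsilon$ be the same supremum with the extra factor $1+e^{-2\tau}$.

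**Lemma 2.** *Let $\sum_l\varepsilon_l<1$. For $\xi\perp p$,*
$$|\mathcal T_\xi[h]|+|\mathcal B[h]|\le C\prod_l\|h_l\|_{\varepsilon_l}.$$
*For vector legs with arbitrary $\xi$, the same bound holds with starred norms on the scalar lines.*

*Proof.* In the region $\varrho\le2$ we have $n_0\le3$. There the integral of $I(q,p)$ is bounded by Lemma 1 and (17). We use (15) for transverse $\xi$ and (16) for arbitrary $\xi$. The terms with $I(q,0)$ and $1\le\varrho\le2$ are bounded by the first part of Lemma 1, because in them $|\nu_v|\le1/M_v\le2/(1+M_v)$.

In the region $\varrho\ge2$ we differentiate $I(q,tp)$ with respect to $t\in[0,1]$. All $|k_l|$ remain comparable to $|q_l|$. Differentiating a weight or a denominator gains a factor $Ce^{-\varrho}$. The derivative of the numerator in (14) is $\mathcal O(M_v)$. The denominator is at least $cM_v^2e^{\varrho}$, since the two longest sides of a triangle are comparable. In (13), the derivative of the numerator is $\mathcal O(1)$ and the denominator is comparable to $M_v^2$. Consequently, with $M_v$ taken at $p=0$,
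$$|I(q,p)-I(q,0)|\le Ce^{-\varrho}\prod_l\|h_l\|_{\varepsilon_l}|q_l|^{\varepsilon_l}\prod_v(1+M_v)^{-1}.$$
The factor $e^{-\varrho}\le2^{-n_0}$ cancels $2^{n_0}$ in Lemma 1, and (17) completes the proof. ∎

For $E=2$ the density $\prod_v\nu_v\,\mathrm dq$ is scale invariant. So, for weights containing $r$, the skeleton at momentum $e^\tau p$ equals
$$\mathcal T_\xi[h(\cdot+\tau)]+\int_\tau^\infty \mathcal B[h(\cdot+t)]\,\mathrm dt .$$
Let $T_a$, $T_\parallel$ and $B_a$ denote the sums of these shifted functionals over all skeletons, with their numerical coefficients. Then
$$F_a(\tau)=Z+r(\tau)\Big(T_a(\tau)+\int_\tau^\infty B_a(t)\,\mathrm dt\Big),\qquad F_\parallel=F_2+r\,(T_\parallel-T_2).\tag{18}$$
A superscript $(n)$ will denote the coefficient of $\lambda^n$. The functions $T_a^{(n)}$ and $B_a^{(n)}$ involve only $F^{(k)}$ with $k<n$. Thus (11) and (18) form a recursion, which we also use at $m=0$.

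At $m=0$, the rules (11) and (14) are those of the pseudodual model. It has three scalar fields with a common kinetic term and the interaction $ig\int\bar\psi_2\,\epsilon_{\mu\nu}\partial_\mu\bar\psi_1\partial_\nu\bar\psi_3$, where $\psi_1=u_1$, $\psi_3=u_3$ and $A_\mu=\epsilon_{\mu\nu}\partial_\nu\psi_2$. Integration by parts shows that this interaction is invariant under cyclic permutations of the fields. Hence
$$F_1=F_2=F_3,\qquad B_1=B_2=B_3\qquad\text{at }m=0 .\tag{19}$$
This symmetry is the reason why one constant suffices.

### 3.4 Correction of arbitrary order

For $\alpha\in\{0,\pm\frac12\}$, let $\mathcal E^\alpha$ be the space of smooth functions satisfying
$$|\partial_\tau^kf(\tau)|\le C_{k,\varepsilon}\,e^{\alpha\tau+\varepsilon|\tau|}\qquad\text{for all }k\ge0,\ \varepsilon>0 .$$
The best constants serve as seminorms. Let $\mathcal P_k$ consist of those $f\in\mathcal E^0$ that differ from a polynomial of degree at most $k$ by an element of $\mathcal E^{1/2}$. This polynomial is the asymptotic form of $f$ as $\tau\to-\infty$.

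Consider three multilinear operations: the pointwise product, $h\mapsto\mathcal B[h(\cdot+\tau)]$, and $h\mapsto\mathcal T_\xi[h(\cdot+\tau)]$ with $\xi\perp p$. They commute with shifts, and $\partial_\tau$ acts on them by the Leibniz rule. We need the following facts.

**(a)** Each operation is continuous with values in $\mathcal E^\alpha$ when one argument lies in $\mathcal E^\alpha$ and the others lie in $\mathcal E^0$. This follows from Lemma 2, since $\|f(\cdot+\tau)\|_{|\alpha|+\varepsilon}\le Ce^{\alpha\tau+\varepsilon|\tau|}$ for $f\in\mathcal E^\alpha$.

**(b)** Each operation maps $\mathcal P_{k_1}\times\mathcal P_{k_2}\times\cdots$ into $\mathcal P_{k_1+k_2+\cdots}$. Indeed, polynomials go to polynomials by the Leibniz rule, and all other terms lie in $\mathcal E^{1/2}$ by (a).

**(c)** The integral $\int_0^\tau$ is continuous on $\mathcal E^0$. The integral $\int_\tau^\infty$ is continuous on $\mathcal E^{-1/2}$ and maps $\mathcal P_k\cap\mathcal E^{-1/2}$ into $\mathcal P_{k+1}$. These statements follow by integrating the defining bounds.

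Fix any $m_0>0$, and write $\Delta f=f-f|_{m=0}$. We construct $\zeta_n$ inductively so that, for $a=1,2,3$:

- **(A)** $F_a^{(n)}$ extends to a continuous $\mathcal E^0$-valued function of $(\Lambda,m)$ on the compact set $[1,\infty]\times[0,m_0]$;
- **(B)** $\Delta F_a^{(n)}$ is bounded in $\mathcal E^{-1/2}$ uniformly in $\Lambda$ and $m$;
- **(C)** at $m=0$, $F_a^{(n)}=\sum_{j=0}^nL^jf_j(\tau-L)$ with fixed functions $f_j\in\mathcal P_{n-j}$.

For $F_a^{(0)}=1$ these properties are trivial. The function $\kappa_1=(1+m^2e^{-2\tau})^{-1}$ has properties (A) and (B). Further, $r=r_0(\tau-L)$ with $r_0\in\mathcal P_0\cap\mathcal E^{-1/2}$, and $|\partial_\tau^k(1-r)|\le C_k\min(1,e^{\tau-L})$. Therefore
$$L^j(1-r)\to0\quad\text{in }\mathcal E^0\text{ as }\Lambda\to\infty,\text{ for every }j .\tag{20}$$

Suppose that (A)–(C) hold below order $n$. By (11) and (a), the functions $T_a^{(n)}$ and $B_a^{(n)}$ have properties (A) and (B). By (b), at $m=0$ they have the form (C) with $n-1$ in place of $n$. Every line contains $r$, so the corresponding functions $f_j$ for $B_a^{(n)}$ also lie in $\mathcal E^{-1/2}$. Then (c) gives
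$$\int_0^\infty B_a^{(n)}\big|_{m=0}\,\mathrm dt=\sum_jL^j\int_{-L}^\infty f_j(t)\,\mathrm dt=P_n(L)+o(1),$$
where $P_n$ is a polynomial of degree at most $n$. By (19), it is the same for all $a$. It does not depend on $m$ or $s$. We set
$$\zeta_n(L)=P_n(0)-P_n(L).$$

Properties (B) and (C) at order $n$ now follow from (18) and (a)–(c). To prove (A), rewrite (18) as
$$F_a^{(n)}=\zeta_n(1-r)+r\Big(c_a+T_a^{(n)}-\int_0^\tau B_a^{(n)}\mathrm dt\Big),\tag{21}$$
$$c_a=\Big(\zeta_n+\int_0^\infty B_a^{(n)}\big|_{m=0}\,\mathrm dt\Big)+\int_0^\infty\Delta B_a^{(n)}\,\mathrm dt .$$
The first part of $c_a$ is continuous in $L$ and tends to $P_n(0)$. In the second part, the integrand is continuous in $(\Lambda,m)$ by (A) and bounded by $Ce^{-t/4}$ by (B). By dominated convergence, $c_a$ is continuous on the compact parameter set. Together with (20), this proves (A) and closes the induction.

*Proof of statement 1.* Fix $m>0$. The coefficients of $d_1$ and $d_3$ are products of $\kappa_1$ and functions with property (A). They are therefore bounded, and converge as $\Lambda\to\infty$, in every starred norm. We also have
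$$\|h(\cdot+\tau)\|_\varepsilon^*\le(1+e^{2\tau})e^{\varepsilon|\tau|}\|h\|^*_\varepsilon .$$
By Lemma 2 and (18), the coefficients of $F_\parallel$ converge pointwise. Like those of $F_a$, they are bounded by $C(1+|p|)^C|p|^{-\varepsilon}$ uniformly in $\Lambda$, for arbitrarily small $\varepsilon>0$.

For $E\ge3$ we use (16). The factors $(1+1/|k_l|)^2$ on scalar lines are absorbed by $\kappa_1$. Lemma 1 and (17) give an integrable majorant independent of $\Lambda$. Hence these vertex functions converge pointwise and have uniform polynomial bounds in the external momenta. The classical cubic vertex in (9) contains no $Z$, so it converges too.

By (10), a coefficient of $W_s[b]$ is a finite sum of trees. Their lines are coefficients of $\Pi^\perp/F_2+\Pi^\parallel/F_\parallel$, and their vertices are the remaining terms of $\hat W$. Each line carries a nontrivial partial sum $P$ of the external momenta. For small $\varepsilon$, Hölder's inequality shows that a finite product of factors $|P|^{-\varepsilon}$ is integrable against Schwartz functions. Dominated convergence proves the statement.

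*Proof of statement 2.* By (10), the equation $\delta W_s/\delta b_2=0$ means $\partial_\mu A_\mu=0$. The trees then contain only the lines $\Pi^\perp/F_2$ and transverse vector legs. All vertex factors have the form (14), so $s$ disappears. Non-exceptional external momenta give non-exceptional momenta at every vertex of a tree. Bound (15), the second part of Lemma 1, (17) and (A) provide a majorant uniform in both $\Lambda$ and $m$. The integrands converge pointwise by (A), and the statement follows.

### 3.5 First two corrections

Set $m=0$ and write $F=F_a$, $d=d_a$. Let $\Phi(\tau;\lambda)$ be the polynomial part of $F$ at $L=0$, where $Z=1$. It exists by (C). Rescaling the fields in (9) removes $Z$ and replaces $\lambda$ by $\lambda_0=\lambda Z^{-3}$. Therefore, at fixed $\tau$,
$$F(\tau)=Z\,\Phi(\tau-L;\lambda_0)+o(1).$$
In each order the first term on the right is a polynomial in $L$. It has a finite limit, so it equals its value at $L=0$. Thus $F\to\Phi(\tau;\lambda)$, and putting $\tau=L$ in the polynomial identity gives
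$$\Phi(L;\lambda)=Z\,\Phi(0;\lambda Z^{-3}).\tag{22}$$

There is one skeleton with one loop and one with two loops. Each has symmetry factor one, because the three fields are distinct. For $\xi\perp p$, their contributions to $(F-Z)/r$ are
$$\frac\lambda\pi\int \mathrm d^2k\,\frac{(\xi\cdot k)^2}{k^2(k-p)^2}\prod_ld ,\qquad -\frac{\lambda^2}{\pi^2}\int \mathrm d^2k\,\mathrm d^2k'\,\frac{(\xi\cdot k)(\xi\cdot k')\,(k\wedge k')\,\big((k-p)\wedge(k'-p)\big)}{k^2k'^2(k-p)^2(k'-p)^2(k-k')^2}\prod_ld .$$
The $\tau$-derivative of a skeleton is $\partial_\tau\mathcal T_\xi-\mathcal B$, which is continuous in the weights by (a). We may therefore evaluate it on the limiting weight $d=1/\Phi$.

In the first diagram, give the line $k$ a weight $h$ and the other line the weight $1$. We use
$$\int_0^{2\pi}\frac{\sin^2\vartheta\,\mathrm d\vartheta}{k^2+p^2-2|k||p|\cos\vartheta}=\frac\pi{\max(k^2,p^2)} .$$
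For $h$ decaying at $+\infty$, the diagram equals $\lambda\int_\tau^\infty h\,\mathrm dt+\lambda\int_{-\infty}^0e^{2t}h(\tau+t)\,\mathrm dt$. Its derivative is
$$-\lambda h(\tau)+\lambda\int_{-\infty}^0e^{2t}h'(\tau+t)\,\mathrm dt ,$$
and this formula extends to all $h\in\mathcal E^0$ by continuity.

Taking $h=1$ gives $\Phi=1+\lambda(c-\tau)+\mathcal O(\lambda^2)$, with a constant $c$ depending on $\omega$. Inserting $h=\lambda(\tau-c)$ into each of the two lines contributes $2\lambda^2(c-\tau+\frac12)$ to $\partial_\tau\Phi$.

In the second diagram all weights may be set to $1$. Then $\mathcal T_\xi$ is constant, and the contribution to $\partial_\tau\Phi$ comes from $-\mathcal B$. At $p=0$, averaging over rotations replaces $(\xi\cdot k)(\xi\cdot k')$ by $k\cdot k'/2$. With $x=|k'|/|k|$, the contribution is
$$\frac{\lambda^2}\pi\int_0^\infty \mathrm dx\int_0^{2\pi}\frac{\cos\vartheta\,\sin^2\vartheta\,\mathrm d\vartheta}{1+x^2-2x\cos\vartheta}=\frac{\lambda^2}\pi\int_0^\pi(\pi-\vartheta)\sin2\vartheta\,\mathrm d\vartheta=\frac{\lambda^2}2 .$$
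Altogether, with one more constant $c'$,
$$\Phi(\tau;\lambda)=1+\lambda(c-\tau)+\lambda^2\big(c'+2c\tau-\tau^2+\tfrac32\tau\big)+\mathcal O(\lambda^3).$$
After substitution into (22), the constants $c$ and $c'$ cancel. We obtain $\zeta_1=-L$ and $\zeta_2=-L^2+\frac32L$. The theorem is proved. ∎

**Remark on known results.** At first order, (2) and (8) give $Z_i=1+(-1)^i\lambda L$, which is the result of [1]. At second order, (8) gives
$$\partial_L\lambda_0=3\lambda_0^2-\tfrac92\lambda_0^3+\ldots\tag{23}$$
The two-loop flow of dimensional regularization [2, 4, 5] reads, in our normalization,
$$\partial_L\ln Z_1=-\lambda_0+\tfrac52\lambda_0^2,\qquad\partial_L\ln Z_2=\lambda_0+\tfrac12\lambda_0^2,\qquad\lambda_0=\lambda Z_2/Z_1^2 .$$
It also yields (23). These two universal coefficients are thus known, and they serve as an independent check. In that scheme, however, the relation $Z_1Z_2=1$ fails at two loops.

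### 3.6 Power-law singularities

Let us trace what happens to the $\Lambda^2$-term of [1]. Take $s=Z=1$, $m=0$, $\omega\ge0$ and a constant background $b_1$. Suppose that the fields are averaged but the quartic vertex is kept local. Then the quadratic form for $(\phi_2,\phi_3)$ has the symbol
$$p^2\begin{pmatrix}1&-gb_1r\\-gb_1r&1+g^2b_1^2r\end{pmatrix}.$$
The one-loop potential is
$$\frac\hbar2\int\frac{\mathrm d^2p}{(2\pi)^2}\ln\big(1+g^2b_1^2\,r(1-r)\big)=\hbar g^2\Lambda^2\,\frac{\alpha_1-\alpha_2}{4\pi}\,b_1^2+\ldots,\qquad\alpha_j=\int\frac{\mathrm d^2p}{2\pi}\,\hat\omega^{2j}(p).$$
The first coefficient is the one cancelled by the auxiliary vertex in [1]. All higher even powers of $b_1$ also appear with the factor $\Lambda^2$, so no polynomial counterterm can renormalize this variant. In (3), the outer averaging changes the lower right entry to $1+g^2b_1^2r^2$, and the potential vanishes identically.

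### 3.7 Other nilpotent groups

Let $\mathfrak n$ be a finite-dimensional two-step nilpotent Lie algebra with any scalar product. Put $\mathfrak z=[\mathfrak n,\mathfrak n]$ and $\mathfrak v=\mathfrak z^\perp$. For fields $v\in\mathfrak v$ and $z\in\mathfrak z$, the analogue of (3) is
$$\frac12\int \mathrm d^2x\,\Big((\partial_\mu v,Z_{\mathfrak v}\partial_\mu v)+m^2|v|^2+(C_\mu,Z_{\mathfrak z}^{-1}C_\mu)\Big),\qquad C_\mu=\partial_\mu z-\frac g2\,\mathrm O[\bar v,\partial_\mu\bar v].$$

**Corollary.** *There are symmetric matrices $Z_{\mathfrak v}$ and $Z_{\mathfrak z}$, independent of $m$ and polynomial in $L$ in each order, for which the convergence claims in statements 1 and 2 hold. The role of $b_2$ is played by the background of $z$.*

*Proof.* Introduce a $\mathfrak z$-valued field $A_\mu$ as in (9). The vertex factors are (13) and (14) with $s=1/2$, multiplied by structure constants. One-leg functions and mixed two-leg functions vanish by the symmetry $v\to-v$ and by rotational invariance. The functions $F$ and $d$ become matrices on the two blocks. Each skeleton is a finite linear combination of integrals (12), whose weights are matrix entries. Sections 3.3 and 3.4 therefore apply entry by entry. The identity (19) is no longer available, so $\zeta_n$ is chosen separately on each block. It is symmetric because $B$ is invariant under exchange of the two legs. ∎

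## 4 Conclusion

We have shown that averaging the Lie bracket gives a quasi-local cutoff compatible with both the Heisenberg symmetry and the background field method. With this cutoff the model is renormalizable in all orders by a single logarithmic constant. The equality $Z_2=Z_4$, found in [1] at one loop and anticipated in higher orders, is exact, and so is the further relation $Z_1Z_2=1$. Formulas (6) and (7) give the explicit recalculation between the two decompositions of the chiral field.

These results concern formal series, and nothing is claimed about convergence in $\hbar$. They refer to the cutoff (3). They do not apply to the deformation of the Green's function used in [1], which was shown there to violate the chain relation. For an arbitrary background $b_2$ we keep the infrared mass, and we remove it only after imposing the equation of motion for $b_2$.

The main open question is the extension to other groups. The averaged bracket satisfies the Jacobi identity because double commutators vanish. For nilpotent algebras of higher step and for compact semisimple algebras this argument fails, and a different construction is required.
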